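\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\mo}{\mathcal O}
\newcommand{\mk}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\w}[1]{\langle #1\rangle}

\title{A sharp condition on the obstacle for global smooth solutions of 3-D null-form wave equations with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the smooth compact obstacles outside which all admissible 3-D null-form wave systems with Neumann boundary conditions have global small solutions. Li and Yin proved global existence for scalar equations outside convex obstacles. We show that convexity can be replaced by a polynomial bound for the cutoff Neumann resolvent, which holds in particular for every nontrapping obstacle. We also allow data with slower decay and improve the pointwise estimate. The resolvent bound is necessary: whenever it fails, one explicit semilinear system has arbitrarily small data without a global solution. The admissible condition of Li and Yin cannot be deleted either, since without it there may be no local solution outside a star-shaped obstacle. As an application, we obtain global potential flows of Chaplygin gases around non-convex bodies.
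\end{abstract}

\section{Introduction}

This paper concerns small smooth solutions of 3-D quasilinear wave equations outside an obstacle, with the Neumann condition on its surface. Such problems describe, for instance, the potential flow of a compressible gas around an impermeable body. Our aim is to find exactly for which obstacles the null condition guarantees global existence.

For the Cauchy problem, global existence under the null condition is due to Christodoulou \cite{C} and Klainerman \cite{K}. For the Dirichlet problem it was proved by Keel--Smith--Sogge \cite{KSS} outside star-shaped obstacles, and by Metcalfe--Sogge \cite{MS} when the local energy decays exponentially with a loss of derivatives. The latter class includes the trapping obstacles of Ikawa \cite{I88}. For the Neumann problem, Li--Yin \cite{LY} treated scalar equations outside convex obstacles under an ``admissible condition'' on the nonlinearity. As far as we know this is still the most general 3-D result, and the same two hypotheses are used in the recent 2-D work \cite{HYY}. For a general obstacle only logarithmic decay is available \cite{B}. Stable trapping is expected to make small nonlinear waves unstable \cite{Ke,BCPS}, and Kehle--Moschidis \cite{KM} have proved inflation of higher Sobolev norms for a quasilinear equation on Schwarzschild--AdS.

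Let $\mk\subset\{|x|<1\}\subset\R^3$ be the closure of an open set with smooth boundary. Assume that $\mo=\R^3\setminus\mk$ is connected, and let $\nu=(0,\nu_1,\nu_2,\nu_3)$ be its unit normal. For $u=(u^1,\dots,u^d)$ we consider
\begin{equation}\label{P}
\begin{cases}
\Box u=\mathcal N(\p u,\p^2u)=\mathcal S(\p u)+\mathcal Q^{\al\beta}(\p u)\p^2_{\al\beta}u,&(t,x)\in\R_+\times\mo,\\
\p_\nu u=0,&(t,x)\in\R_+\times\p\mo,\\
(u,\p_tu)(0,x)=(u_0,u_1)(x),&x\in\mo .
\end{cases}
\end{equation}
Here $\Box=\p_t^2-\Delta$, $\p=(\p_0,\nabla)$, $\p_0=\p_t$, and repeated indices are summed. The function $\mathcal S$ is smooth and $\R^d$-valued, the $\mathcal Q^{\al\beta}=\mathcal Q^{\beta\al}$ are smooth and real-valued, and
\[
\mathcal S^I=\mathcal S^{I\al\beta}_{JK}\p_\al u^J\p_\beta u^K+O(|\p u|^3),\qquad
\mathcal Q^{\al\beta}=\mathcal Q^{\al\beta\mu}_J\p_\mu u^J+O(|\p u|^2).
\]
The null condition is
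\begin{equation}\label{null}
\mathcal S^{I\al\beta}_{JK}\omega_\al\omega_\beta=0,\qquad
\mathcal Q^{\al\beta\mu}_J\omega_\al\omega_\beta\omega_\mu=0\qquad\text{when }\omega_0^2=\omega_1^2+\omega_2^2+\omega_3^2,
\end{equation}
and the admissible condition of \cite{LY} is
\begin{equation}\label{AC}
\mathcal Q^{\al\beta}(\p v)\nu_\al\p_\beta w=0\ \text{ on }\R_+\times\p\mo\qquad\text{whenever }\p_\nu v=0,\ \p_\nu w=0\text{ there}.
\end{equation}
For small data the equation determines the functions $\psi_j=\p_0^ju(0,\cdot)$. Data in $C^\infty(\overline\mo)$ are called \emph{compatible} if $\p_\nu\psi_j=0$ on $\p\mo$ for all $j$. We measure them by
\[
\|(u_0,u_1)\|_{N,a}=\sum_{|\beta|\le N+1}\|\w x^{|\beta|+a-\frac12}\nabla^\beta u_0\|_{L^2(\mo)}
+\sum_{|\beta|\le N}\|\w x^{|\beta|+a+\frac12}\nabla^\beta u_1\|_{L^2(\mo)} .
\]

Let $P=-\Delta$ be the Neumann Laplacian on $\mo$. Let $R(\la)=(P-\la^2)^{-1}$ be its resolvent, continued from $\operatorname{Im}\la>0$ to the real axis, and put $\mo_\rho=\mo\cap\{|x|<\rho\}$. For an integer $m\ge0$, our hypothesis on the obstacle is
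\begin{equation}\tag{$\mathrm P_m$}
\|R(\la)\|_{L^2(\mo_3)\to L^2(\mo_3)}\le C\la^{m-1}\qquad\text{for all }\la\ge1 .
\end{equation}

\begin{thm}\label{T1}
Assume $(\mathrm P_m)$, \eqref{null} and \eqref{AC}. Let $0<a<1$, and let $N$ be an integer with
\begin{equation}\label{N}
N>3+\frac{(2+a)(3m+9)}{\min(a,1-a)} .
\end{equation}
There is $\ve_0>0$ such that, for compatible data with $\|(u_0,u_1)\|_{N,a}\le\ve\le\ve_0$, problem \eqref{P} has a unique solution $u\in C^\infty([0,\infty)\times\overline\mo)$. It satisfies
\begin{equation}\label{decay}
|u|+|\p u|+|\p^2u|\le C\ve\w{t+|x|}^{-1}\w{t-|x|}^{-a}.
\end{equation}
\end{thm}

The hypothesis on the obstacle cannot be weakened.

\begin{thm}\label{T2}
Suppose that $(\mathrm P_m)$ fails for every $m$. Then there is a sequence of compatible data, supported in $\{|x|\le20\}$ and tending to $0$ in $C^\infty$, for which the Neumann problem for
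\begin{equation}\label{sys}
\Box u^1=0,\qquad \Box u^2=(\p_0u^1)^3,\qquad \Box u^3=|\p u^2|^4+|\p u^3|^4
\end{equation}
has no global smooth solution. Along this sequence, the solutions $u^1$ of the first equation satisfy $\sup_{t,x}(1+t)|\p u^1|\to\infty$.
\end{thm}

System \eqref{sys} trivially satisfies \eqref{null} and \eqref{AC}. The two theorems therefore give the following characterization.

\begin{cor}
The following properties of $\mk$ are equivalent.

{\rm(a)} $(\mathrm P_m)$ holds for some $m$.

{\rm(b)} For every system \eqref{P} satisfying \eqref{null}--\eqref{AC} there is $N$ such that all compatible data with $\ve=\|(u_0,u_1)\|_{N,1/2}$ small enough give global smooth solutions.

{\rm(c)} The same holds for every scalar equation, together with the estimate $(1+t+|x|)(|u|+|\p u|)\le C\ve$.
\end{cor}

The remaining structural hypothesis cannot be deleted from Theorem \ref{T1} either.

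\begin{thm}\label{T3}
Suppose that near some boundary point $\mo$ coincides with the inside of a circular cylinder. Then there are a scalar equation \eqref{P} satisfying \eqref{null} but not \eqref{AC}, and a sequence of compatible data with a common bounded support tending to $0$ in $C^\infty$, for which no $C^2$ solution exists on any time interval $[0,T]$, $T>0$.
\end{thm}

\begin{rem}
Nontrapping obstacles, in particular convex and star-shaped ones, satisfy $(\mathrm P_0)$ by the theorems of Melrose--Sj\"ostrand \cite{MSj} and Vainberg \cite{Va}. For $m=0$ and $a=\frac12$ one may take $N=49$, while \cite[Theorem 1.1]{LY} assumes that $\|(u_0,u_1)\|_{68,1/2}$ is small. Thus Theorem \ref{T1} contains that theorem, and improves its decay estimate by the factor $\w{t-|x|}^{-1/2}$. No effort is made to minimize $N$.
\end{rem}

\begin{rem}
Theorem \ref{T3} applies to a ball with a shallow cylindrical groove, which is star-shaped and so satisfies $(\mathrm P_0)$. Theorem \ref{T2} applies to a spherical shell with a small hole at one pole. Indeed, cutting off the whispering gallery modes of the inner ball near the equator gives Neumann quasimodes $\phi=R(\la)(P-\la^2)\phi$ with $\|(P-\la^2)\phi\|_{L^2}\le e^{-c\la}\|\phi\|_{L^2}$.
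\end{rem}

\begin{rem}
Two questions are not settled here. The blowup in Theorem \ref{T2} is for a system; for scalar equations we disprove only the decay estimate. The obstacles in Theorem \ref{T3} are not convex, and we do not know whether \eqref{AC} can be dropped for convex ones.
\end{rem}

The proof of Theorem \ref{T1} has to tolerate an arbitrary loss of derivatives in the linear decay. We therefore prove only a crude bound $O(t^{1+\sigma})$ for the highest energy, and interpolate it with the decay of low derivatives. The small power of $t$ that is lost is recovered from the null condition. As in Katayama--Kubo \cite{KK}, only translations and rotations are commuted, and the pointwise bounds in $\R^3$ are those of John \cite{J} and Asakura \cite{A}. The local decay comes from a resolvent identity of Vodev \cite{Vo}; see \cite{BD} for the general link between resolvent growth and decay rates. For Theorem \ref{T2}, a long-lived quasimode $u^1$ forces $u^2$ resonantly. The last equation of \eqref{sys} then contradicts a universal bound obtained by the test function method \cite{MP}. For Theorem \ref{T3} we reduce exactly to a linear oblique derivative problem, a type of problem whose ill-posedness goes back to Ikawa \cite{I75,I80}. We combine the duality argument of Lax and Mizohata with the whispering gallery expansion \cite{BB}.

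Sect.~\ref{S2} contains preliminary lemmas. The energy and pointwise estimates are proved in Sects.~\ref{S3} and \ref{S4}, and combined in Sect.~\ref{S5} to give Theorem \ref{T1}. Local existence is treated in Sect.~\ref{S6}. Theorems \ref{T2} and \ref{T3} are proved in Sects.~\ref{S7} and \ref{S8}, and Sect.~\ref{S9} gives the application to Chaplygin gases.

We use the following notation.

$\bullet$ $r=|x|$, $\w s=(1+|s|^2)^{1/2}$, $\tau_\pm=\w{t\pm r}$, and $\|\cdot\|=\|\cdot\|_{L^2(\mo)}$. We write $X\ls Y$ for $X\le CY$.

$\bullet$ $\Omega=x\wedge\nabla$, $Z=\{\p,\Omega\}$, $|v|_k=\sum_{|\al|\le k}|Z^\al v|$, and $U=\p u$.

$\bullet$ $\chi$ is a smooth radial function with $\chi=1$ for $r\le\frac54$ and $\chi=0$ for $r\ge\frac74$, and $B=[\Delta,\chi]$. The smooth function $\varrho(t)\in[0,1]$ vanishes for $t\le0$ and equals $1$ for $t\ge\frac12$.

$\bullet$ $\Box_h=\Box+h^{\al\beta}\p^2_{\al\beta}$ with $h^{\al\beta}=h^{\beta\al}$, and
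\[
A_k(v,t)=\sum_{|\al|\le k}\|\p^\al\p v(t)\|,\quad E_k(v,t)=\sum_{j\le k}\|\p\p_0^jv(t)\|,\quad F_k(v,t)=\sum_{|\al|\le k}\|\Box_h\p^\al v(t)\|.
\]

$\bullet$ A function is called \emph{Neumann} if its normal derivative vanishes on the boundary. In Sects.~\ref{S2}--\ref{S4}, solutions are smooth and have bounded support on bounded time intervals.

\section{Preliminaries}\label{S2}

We use freely the classical Hardy and Sobolev inequalities
\begin{equation}\label{HS}
\|\w r^{-1}v\|+\|v\|_{L^6(\mo)}\ls\|\nabla v\|,\qquad \w r^{1+b}|v|\ls\big\|\w r^b|v|_2\big\|\quad(b\ge0).
\end{equation}
Let $I\subset[0,\infty)$ be an interval of length $1$. We call $I\times\mo_2$ an \emph{inner cell}, and $I\times\{\rho\le r\le\rho+1\}$ with $\rho\ge2$ an \emph{outer cell}. On a cell, each of the weights $\w r$, $1+t$, $\tau_\pm$ is constant up to a bounded factor.

\begin{lem}\label{cell}{\bf (Interpolation inequalities)}
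Uniformly over all cells $\Gamma$,
\begin{gather}
\sup_\Gamma|v|_k\ls\w r^{-1}\big\||v|_{k+3}\big\|_{L^2(\Gamma)},\label{c1}\\
\sup_\Gamma|v|_j\ls\big(\sup_\Gamma|v|\big)^{1-j/k}\big(\sup_\Gamma|v|_k\big)^{j/k}\qquad(0\le j\le k),\label{c2}\\
\big\||v|_{k_1}\cdots|v|_{k_p}\big\|_{L^2(\Gamma)}\ls\big(\sup_\Gamma|v|\big)^{p-1}\big\||v|_k\big\|_{L^2(\Gamma)}\qquad(k_1+\dots+k_p\le k).\label{c3}
\end{gather}
Inequality \eqref{c3} also holds on $I\times\mo$ with $Z$ replaced by $\p$.
\end{lem}

\begin{proof}
We have $\nabla=\frac xr\p_r-r^{-1}\frac xr\wedge\Omega$. Hence on outer cells $|v|_k$ is uniformly equivalent to the size of the $k$-jet of $v$ on the fixed manifold $[0,1]^2\times\mathbb S^2$, and $dx=r^2drd\omega$. The claims are then the Sobolev and Gagliardo--Nirenberg inequalities on this manifold, on $[0,1]\times\mo_2$, and on $[0,1]\times\mo$.
\end{proof}

Put $\omega=(1,-x/r)$ and $\bar\p_\al=\p_\al-\omega_\al\p_0$. Define $G=(\bar\p u,r^{-1}U)$ on outer cells and $G=U$ on inner cells. Then $|G|_k\ls|U|_k$.

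\begin{lem}\label{nullL}{\bf (Null structure)}
If \eqref{null} holds and $|U|\le1$, then
\[
|\mathcal N(\p u,\p^2u)|_k\ls\sum_{i+j\le k+1}|G|_i|U|_j+\sum_{p=3}^{k+3}\ \sum_{k_1+\dots+k_p\le k+1}|U|_{k_1}\cdots|U|_{k_p}.
\]
\end{lem}

\begin{proof}
On outer cells, substitute
\[
\p_\al u=\omega_\al\p_0u+\bar\p_\al u,\qquad
\p^2_{\al\beta}u=\omega_\al\omega_\beta\p_0^2u+\omega_\beta\p_0\bar\p_\al u+\p_\al\bar\p_\beta u+(\p_\al\omega_\beta)\p_0u .
\]
By \eqref{null}, the quadratic part of $\mathcal N$ becomes a sum of terms $GU$, $G\,\p U$ and $U\,\p G$, whose coefficients have bounded $Z$-derivatives. On inner cells this is trivial. Now apply the Leibniz and chain rules.
\end{proof}

\begin{lem}\label{ell}{\bf (Elliptic estimate)}
There is $\delta_1>0$, depending only on $\mo$, such that for $|h|\le\delta_1$, $k\ge1$ and Neumann $v$,
\[
A_k(v,t)\le C_k\big(E_k(v,t)+F_{k-1}(v,t)\big).
\]
\end{lem}

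\begin{proof}
Let $\Delta_h=\Delta-h^{ij}\p^2_{ij}$. For Neumann $f$ one has $\|\nabla^2f\|\ls\|\Delta f\|+\|\nabla f\|$. If $\delta_1$ is small, the same holds with $\Delta_h$ in place of $\Delta$. We claim that
\begin{equation}\label{e1}
\|\nabla^{n+2}f\|\le C_n\Big(\sum_{|\beta|\le n}\|\Delta_h\nabla^\beta f\|+\|\nabla f\|_{H^n}\Big).
\end{equation}
Away from $\p\mo$, apply the $H^2$ estimate to a cutoff of $\nabla^\beta f$. Near $\p\mo$, take normal coordinates $(y_1,y')$, with $y_1$ the distance to $\p\mo$, and cutoffs $\eta$ that do not depend on $y_1$ near $y_1=0$. The functions $\eta\p_{y'}^\beta f$ are Neumann, so the $H^2$ estimate applies to them. Further normal derivatives are obtained one at a time by solving for the $\p_{y_1}^2$ term in $\Delta_h(\eta\p_{y_1}^i\p_{y'}^\beta f)$. In all these steps the derivatives fall only on $f$ and on fixed smooth functions, never on $h$. Terms containing $f$ itself are handled by \eqref{HS}. This proves \eqref{e1}.

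Apply \eqref{e1} to $f=\p_0^jv$ with $n=k-1-j\ge0$. It gives
\[
\|\nabla^{k+1-j}\p_0^jv\|\ls F_{k-1}+\sum_{j<i\le k+1}\|\nabla^{k+1-i}\p_0^iv\|+A_{k-1}.
\]
The lemma follows by downward induction on $j$ and induction on $k$.
\end{proof}

We recall some facts from \cite[Chapters 3 and 4]{DZ}. The resolvent $R(\la):L^2_{\rm comp}\to H^2_{\rm loc}$ continues meromorphically to $\mathbb C$, and has no pole on $\R\setminus\{0\}$ because $\mo$ is connected. The free resolvent $R_0(\la)$ has kernel $e^{i\la|x-y|}/(4\pi|x-y|)$. For real $\la$, it and each of its $\la$-derivatives are $O(\w\la^{-1})$ as operators on $L^2(|x|<3)$. Commuting with $\chi$ and transposing, we get
\begin{equation}\label{r1}
(1-\chi)R=R_0(1-\chi+BR),\qquad R(1-\chi)=(1-\chi-RB)R_0 .
\end{equation}
There is no pole at $0$ either. By \eqref{r1}, a function $f$ in the range of the leading singular coefficient would be harmonic and Neumann, with $f=O(r^{-1})$ and $\nabla f=O(r^{-2})$. Green's formula then gives $f=0$.

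\begin{lem}\label{loc}{\bf (Local decay)}
Assume $(\mathrm P_m)$. Let $w$ be Neumann, let $w=0$ for $t\le0$, and let $f=\Box w$ be supported in $\{r\le3\}$. Then
\[
\|w(t)\|_{L^2(\mo_3)}\ls\int_0^t\w{t-s}^{-2}\sum_{j\le3m+1}\|\p_0^jf(s)\|\,ds .
\]
\end{lem}

\begin{proof}
For $\operatorname{Im}\la>0$ we have $R'=2\la R^2$. Inserting $1=\chi(2-\chi)+(1-\chi)^2$ between the two factors and using \eqref{r1}, we obtain
\begin{equation}\label{r2}
R'=2\la R\chi(2-\chi)R+(1-\chi-RB)R_0'(1-\chi+BR).
\end{equation}
After restriction to $\mo_3$ this extends to real $\la$. We claim that, as operators on $L^2(\mo_3)$,
\begin{equation}\label{r3}
\|R^{(j)}(\la)\|\ls\w\la^{(j+1)m-1}\qquad(\la\in\R,\ j=0,1,2).
\end{equation}
For $j=0$ this is $(\mathrm P_m)$, together with $R(-\la)=\overline{R(\la)}$ and the absence of real poles. Suppose it holds up to order $j$. The interior estimate
\begin{equation}\label{r4}
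\|Bg\|\ls\w\la\|g\|_{L^2(\mo_3)}+\w\la^{-1}\|(\Delta+\la^2)g\|_{L^2(\mo_3)}
\end{equation}
and transposition give $\|BR^{(i)}\|+\|R^{(i)}B\|\ls\w\la^{(i+1)m}$ for $i\le j$. Differentiating \eqref{r2} $j$ times then gives \eqref{r3} at order $j+1$.

Let $\ell=3m+1$. Let $K(t)$ be the convolution on $[0,\infty)$ of $P^{-1/2}\sin(t\sqrt P)$ with $t^{\ell-1}e^{-t}/(\ell-1)!$, viewed as an operator on $L^2(\mo_3)$ and extended by zero to $t<0$. Duhamel's formula says that $w=K*(1+\p_0)^\ell f$ on $\mo_3$. The function $K$ is tempered, and
\[
\int e^{i\la t}K(t)\,dt=(1-i\la)^{-\ell}R(\la)\qquad(\operatorname{Im}\la>0).
\]
The right side is continuous up to the real axis, so there it is the Fourier transform of $K$. By \eqref{r3}, it and its first two derivatives are $O(\w\la^{-2})$. Hence $\|K(t)\|\ls\w t^{-2}$.
\end{proof}

\section{$L^2$ energy estimates}\label{S3}

We call $h$ \emph{admissible} if it is smooth, $|h|\le\delta_1$, and $h^{\al\beta}\nu_\al\p_\beta w=0$ on the boundary for all Neumann $w$. We decrease $\delta_1$, once and for all, so that the next proof works.

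\begin{lem}\label{en}
If $h$ is admissible, $v$ is Neumann and $0\le b\le2$, then $e(t)=\|\w r^b\p v(t)\|$ satisfies
\[
e(t)^2\ls e(0)^2+\int_0^t\Big((b+\|\p h\|_{L^\infty})e^2+\|\w r^b\Box_hv\|\,e\Big)ds .
\]
\end{lem}

\begin{proof}
We have $2\p_0v\,\Box_hv=\p_\al e_\al+O(|\p h||\p v|^2)$, where
\[
e_0=|\p v|^2+2h^{0\beta}\p_0v\p_\beta v-h^{\al\beta}\p_\al v\p_\beta v,\qquad
e_i=2\p_0v\,(h^{i\beta}\p_\beta v-\p_iv).
\]
Here $e_0$ is comparable to $|\p v|^2$, and $e_i\nu_i=0$ on the boundary. Multiply by $\w r^{2b}$ and integrate.
\end{proof}

In the rest of this section, $u$ solves \eqref{P} with compatible data of bounded support and $\|(u_0,u_1)\|_{N,a}\le\ve$. Its maximal existence time is $T^*$ (see Proposition \ref{LE}), and $h=-\mathcal Q(U)$. By \eqref{AC}, $h$ is admissible while $U$ is small. We write $A_k$ for $A_k(u,t)$, and similarly $E_k$ and $F_k$.

Since $[\Box,Z]=0$, the function $\Box_hZ^\al u$ with $|\al|\le N$ is a finite sum of terms
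\begin{equation}\label{comm}
c(U)\,Z^{\beta_1}U\cdots Z^{\beta_p}U,\qquad p\ge2,\quad|\beta_i|\le N,\quad\sum|\beta_i|\le N+1,
\end{equation}
with $c$ smooth. If $Z^\al=\p^\al$, only translations occur in \eqref{comm}. Put
\[
Y_b(t)=\sum_{|\al|\le N}\big\|\w r^b\p\big((1-\chi)Z^\al u\big)(t)\big\|.
\]
The functions $(1-\chi)Z^\al u$ vanish near the boundary, so they are Neumann. The operator $[\Box_h,\chi]$ is of first order and supported in $\mo_2$. Therefore, by \eqref{HS},
\begin{equation}\label{Y}
\big\|\w r^b|U|_N\big\|\ls Y_b+A_N,\qquad
\big\|\w r^b\Box_h\big((1-\chi)Z^\al u\big)\big\|\ls\|\w r^b\Box_hZ^\al u\|+A_N .
\end{equation}

\begin{prop}\label{init}
If $\ve$ is small, then $T^*>1$ and
\begin{gather}
\w r^{1+a}|u|_{N-2}+\w r^{2+a}|U|_{N-2}\ls\ve\qquad\text{at }t=0,\label{i1}\\
\big\|\w r^{a+\frac12}|U|_N\big\|+\sup_\mo\w r^{a+\frac32}|U|_{N-2}+\sup_{\mo_3}|u|_{N-2}\ls\ve\qquad\text{for }0\le t\le1.\label{i2}
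\end{gather}
\end{prop}

\begin{proof}
Sobolev's inequality on dyadic annuli gives, for $|\beta|\le N-2$,
\[
|\nabla^\beta u_0|\ls\ve\w r^{-1-a-|\beta|},\qquad|\nabla^\beta U(0)|\ls\ve\w r^{-2-a-|\beta|}.
\]
The equation can be written as $\p_0U=c^i(U)\p_iU+c(U)U$. So $Z^\al U$ is a sum of products of spatial $Z$-derivatives of $U$, of total order at most $|\al|$, with bounded coefficients. This proves \eqref{i1}. It also shows that $X(t)=\|\w r^{a+1/2}|U|_N\|$ satisfies $X(0)\ls\ve$.

Suppose that $X\le c$ on a subinterval $[0,T]$ of $[0,1]$, with $c$ a small constant. Then $|U|_{N-2}\ls c$ by \eqref{HS}. In \eqref{comm} at most one factor has order greater than $N-2$. Hence $|\Box_hZ^\al u|\ls c|U|_N$ and $F_N\ls cA_N$. Lemma \ref{ell} gives $A_N\ls E_N$. Lemma \ref{en} for the Neumann functions $\p_0^ju$ and Gronwall's inequality then give $A_N\ls\ve$. Next, Lemma \ref{en} with $b=a+\frac12$ and \eqref{Y} give $Y_b\ls\ve$. So $X\ls\ve$ on $[0,T]$. By continuity and Proposition \ref{LE}, $T^*>1$ and $X\ls\ve$ on $[0,1]$. The rest of \eqref{i2} follows from \eqref{HS}.
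\end{proof}

\begin{prop}\label{top}
Let $\sigma>0$ and $1\le T<T^*$. Suppose that $|U|_1\ls\delta(1+t)^{-1}$ on $[0,T]$. If $\delta$ and $\ve$ are small, independently of $T$, then
\[
|U|_{N-3}\ls\ve\w r^{-1}(1+t)^{1+\sigma}\qquad\text{on }[0,T]\times\mo .
\]
\end{prop}

\begin{proof}
Each term \eqref{comm} is a bounded multiple of a product of at least two $Z$-derivatives of $V=(U,ZU)$, of total order at most $N-1$. Moreover $|V|\ls\delta(1+t)^{-1}$. Let $I=[s,s+1]\subset[0,T]$. Summing \eqref{c3} over cells, and using also its version for $\p$, we obtain for $|\al|\le N$
\begin{equation}\label{M}
\|\Box_hZ^\al u\|_{L^2(I\times\mo)}\ls\frac\delta{1+s}\big\||U|_N\big\|_{L^2(I\times\mo)},\qquad
\|F_N\|_{L^2(I)}\ls\frac\delta{1+s}\|A_N\|_{L^2(I)}.
\end{equation}
For small $\delta$, Lemma \ref{ell} now gives $\|A_N\|_{L^2(I)}\ls\|E_N\|_{L^2(I)}$.

For $t\ge1$, cover $[0,t]$ by unit subintervals that overlap at most twice. Lemma \ref{en}, \eqref{M} and the Cauchy--Schwarz inequality on each subinterval give
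\[
E_N(t)^2\ls\ve^2+\delta\int_0^t\frac{E_N^2}{1+s}\,ds .
\]
For $t\le1$ this holds by \eqref{i2}. Hence, for small $\delta$, we have $E_N\ls\ve(1+t)^\sigma$ and $\|A_N\|_{L^2(I)}\ls\ve(1+s)^\sigma$.

The same argument with \eqref{Y} gives
\begin{align*}
Y_0(t)^2&\le C\ve^2+C\int_0^t\Big(\frac{\delta(Y_0^2+A_N^2)}{1+s}+A_NY_0\Big)ds\\
&\le C\ve^2+\int_0^t\frac{Y_0^2}{1+s}\,ds+C'\int_0^t(1+s)A_N^2\,ds .
\end{align*}
The last term is $O(\ve^2(1+t)^{2+2\sigma})$, so $Y_0\ls\ve(1+t)^{1+\sigma}$ by Gronwall's inequality. Thus $\||U|_N\|_{L^2(I\times\mo)}\ls\ve(1+s)^{1+\sigma}$, and \eqref{c1} completes the proof.
\end{proof}

\section{Pointwise decay estimate}\label{S4}

For $0<a,\sigma<1$ put
\[
\Phi=\tau_+^{-1}\tau_-^{-a},\qquad\Psi=\w r^{-1}\tau_+^{-1-a-\sigma}\tau_-^{-1+\sigma},\qquad L=3m+8 .
\]

\begin{lem}\label{free}
Let $v$ be smooth on $[0,T]\times\R^3$, with $\w r^{1+a}|v|+\w r^{2+a}|\p v|\le1$ at $t=0$. Suppose that $|\Box v|\le H(t,r)$, where
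\begin{equation}\label{H}
\int_0^p\rho H(p-\rho,\rho)\,d\rho\ls\w p^{-1-a}\qquad(p\ge0).
\end{equation}
Then $|v|\ls\Phi$. Condition \eqref{H} holds for $H=\Psi$ and for $H=\w t^{-1-a}\mathbf 1_{\{r\le3\}}$.
\end{lem}

\begin{proof}
The mean of a radial function $g$ over the sphere with center $x$ and radius $t$ is $(2rt)^{-1}\int_{|t-r|}^{t+r}\rho g(\rho)\,d\rho$. So Kirchhoff's formula gives
\[
|v|\ls\frac1{rt}\int_{|t-r|}^{t+r}\w\rho^{-a}\frac{\rho}{\w\rho}\,d\rho+\frac1r\int_{|t-r|}^{t+r}\w\rho^{-1-a}d\rho
+\frac1r\int_0^t\!\!\int_{|t-s-r|}^{t-s+r}\rho H(s,\rho)\,d\rho\,ds .
\]
In the last integral $|t-r|\le s+\rho\le t+r$. By \eqref{H}, the third term is therefore bounded by a multiple of the second. The interval $[|t-r|,t+r]$ has length $2\min(t,r)$, so the first term is $O(\Phi)$. The second is $O(r^{-1}\tau_-^{-a})$ when $r\ge\max(1,t/2)$, and $O(\tau_+^{-1-a})$ otherwise. Finally, \eqref{H} for $\Psi$ follows from $\int_0^p\w{p-2\rho}^{-1+\sigma}d\rho\ls\w p^\sigma$, and it is clear in the other case.
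\end{proof}

\begin{thm}\label{pt}
Assume $(\mathrm P_m)$. Let $u$ be Neumann on $[0,T]\times\mo$, where $T\ge1$. Suppose that
\begin{gather*}
|\Box u|_L\le M\Psi\ \text{ on }[0,T]\times\mo,\qquad|u|_L\le M\ \text{ on }[0,1]\times\mo_3,\\
\w r^{1+a}|u|_{L+1}+\w r^{2+a}|\p u|_L\le M\ \text{ at }t=0 .
\end{gather*}
Then, uniformly in $T$,
\[
|u|_2\ls M\Phi,\qquad|G|\ls M\w r^{-1}\Phi\tau_+^\sigma .
\]
\end{thm}

\begin{proof}
Let $v$ solve $\Box v=(1-\chi)\Box u$ in $\R^3$, with data $(1-\chi)(u,\p_0u)(0)$. For $r\ge2$, $v$ and $u$ have the same derivatives at $t=0$. Lemma \ref{free}, applied to each $Z^\al v$, gives $|v|_L\ls M\Phi$.

The function $w=u-(1-\chi)v$ is Neumann and satisfies $\Box w=\chi(2-\chi)\Box u-Bv$. Its data and source are supported in $\{r\le\frac74\}$. So for $t\le1$ it is supported in $\mo_3$, where $|w|_L\ls M$. Hence $\tilde w=\varrho(t)w$ vanishes for $t\le0$, and $f=\Box\tilde w$ is supported in $\mo_3$ with
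\[
|f|_{L-1}\ls M\w t^{-1-a}.
\]
Since $L-1=(3m+1)+6$, Lemma \ref{loc} gives $\|\p_0^j\tilde w(t)\|_{L^2(\mo_3)}\ls M\w t^{-1-a}$ for $j\le6$. Now apply local elliptic regularity for the Neumann problem repeatedly to $\Delta\p_0^j\tilde w=\p_0^{j+2}\tilde w-\p_0^jf$, on shrinking sets. This bounds $\tilde w$ in $H^6(\mo_2)$, $\p_0\tilde w$ and $\p_0^2\tilde w$ in $H^4(\mo_2)$, and $\p_0^3\tilde w$ in $H^2(\mo_2)$. By Sobolev's inequality,
\[
|\tilde w|_3\ls M\w t^{-1-a}\qquad\text{on }\mo_2 .
\]
In $\R^3$ we have $\Box((1-\chi)\tilde w)=(1-\chi)f+B\tilde w$, with zero data. Lemma \ref{free} gives $|(1-\chi)\tilde w|_2\ls M\Phi$. Altogether $|u|_2\ls M\Phi$.

It remains to estimate $\bar\p u$ for $r\ge2$. We have
\[
(\p_0-\p_r)(\p_0+\p_r)(ru)=r\Box u+r^{-1}\Delta_{\mathbb S^2}u .
\]
Integrate along the line $s+\rho=p$, where $p=t+r$, starting at $s=0$. Using \eqref{H} for $\Psi$, and $a<1$, we get
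\[
|(\p_0+\p_r)(ru)|\ls M\w p^{-1-a}+M\int_r^p\frac{d\rho}{\rho\w p\w{p-2\rho}^a}\ls M\w p^{-1-a}\log(2+p).
\]
Since $r|\bar\p u|\ls|(\p_0+\p_r)(ru)|+|u|_1$, the theorem follows.
\end{proof}

\section{Continuity argument and proof of Theorem \ref{T1}}\label{S5}

It suffices to treat data with bounded support, with constants independent of the support. Indeed, the data $\chi(x/n)(u_0,u_1)$ are compatible and have norm $O(\ve)$ uniformly in $n$. By Proposition \ref{LE}, the corresponding solutions agree on sets that exhaust $[0,\infty)\times\overline\mo$. Uniqueness follows from the same proposition.

By \eqref{N} we can fix $\sigma>0$ so small that
\begin{equation}\label{mu}
\vartheta=\frac{2+a+\sigma}{N-3},\quad\mu=\sigma+\vartheta(L+1)\qquad\text{satisfy}\qquad\mu+\sigma\le\min(a,1-a).
\end{equation}
Note that $L+1\le N-3$. Put $\delta=\ve^{2/3}$. For $1\le T<T^*$, consider the hypothesis
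\begin{equation}\label{BA}
|U|_1\le\delta\Phi,\qquad|G|\le\delta\w r^{-1}\Phi\tau_+^\sigma\qquad\text{on }[0,T]\times\mo .
\end{equation}
By Proposition \ref{init}, the last two assumptions of Theorem \ref{pt} hold with $M=C\ve$.

\medskip
{\bf Part I. Hypothesis \eqref{BA} holds for $T=1$.}
For $t\le1$, \eqref{i2} gives
\[
|\Box u|_L\ls\ve^2\w r^{-3-2a}\ls\ve\Psi .
\]
Theorem \ref{pt} then gives \eqref{BA} with $C\ve$ in place of $\delta$.

\medskip
{\bf Part II. Hypothesis \eqref{BA} implies $|\Box u|_L\ls\delta^2\Psi$.}
By Proposition \ref{top} and the inequality $\Phi\ge\tau_+^{-1-a}$,
\[
|U|_{N-3}+|G|_{N-3}\ls\delta\w r^{-1}\Phi\,\tau_+^{2+a+\sigma}.
\]
Interpolate this with \eqref{BA} on each cell, using \eqref{c2}. For $j\le N-3$ we obtain
\[
|U|_j\ls\delta\Phi\tau_+^{\vartheta j},\qquad|G|_j\ls\delta\w r^{-1}\Phi\tau_+^{\sigma+\vartheta j}.
\]
Since $\Phi\ls\w r^{-1}$, Lemma \ref{nullL} yields
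\[
|\Box u|_L\ls\delta^2\w r^{-1}\Phi^2\tau_+^\mu=\delta^2\Psi\,\tau_-^{1-2a-\sigma}\,\tau_+^{-(1-a-\sigma-\mu)}.
\]
By \eqref{mu}, the number $1-a-\sigma-\mu$ is nonnegative and at least $1-2a-\sigma$. As $\tau_-\le\tau_+$, the claim follows.

\medskip
{\bf Part III. Conclusion.}
Since $\delta^2\le\ve$, Part II and Theorem \ref{pt} give $|u|_2\ls\ve\Phi$ and $|G|\ls\ve\w r^{-1}\Phi\tau_+^\sigma$. For small $\ve$, this is \eqref{BA} with $\delta/2$ in place of $\delta$. The solution has bounded support on bounded time intervals, so by continuity \eqref{BA} holds for all $T<T^*$. If $T^*$ were finite, Proposition \ref{top} would bound $A_5$ on $[0,T^*)$, and Proposition \ref{LE} would continue the solution. Hence $T^*=\infty$, and \eqref{decay} holds. \qed

\section{Local existence}\label{S6}

The argument is the usual one (compare \cite[Sect.~6]{LY}). We include it because neither convexity nor smallness of high norms is available here. Fix $\delta_0>0$ such that $|U|\le2\delta_0$ implies $|\mathcal Q(U)|\le\delta_1$.

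\begin{prop}\label{LE}
Assume \eqref{AC}. Compatible data with bounded support and $|U(0)|\le\delta_0$ give a smooth solution of \eqref{P} on some interval $[0,T]$. A solution on $[0,T)$ with $|U|\le\delta_0$ and $A_5$ bounded extends smoothly beyond $T$. A smooth solution with $|U|\le2\delta_0$ agrees on $\{r+2t\le\rho\}$, $\rho>1$, with every smooth solution that has the same data on $\{r\le\rho\}$.
\end{prop}

\begin{proof}
For admissible $h$, the conormal derivative of $\Box_h$ is a nonzero multiple of $\p_\nu$. We use Ikawa's linear theorem \cite{I69} in the following form: the conormal problem for $\Box_hv=f$ has a smooth solution if $h$, $f$ and the data are smooth with bounded support and compatible to all orders. We also have
\[
\frac d{dt}F_{k-1}\ls F_k+\|\p h\|_{L^\infty}A_k .
\]
Together with Lemmas \ref{ell} and \ref{en}, this gives for Neumann $v$
\begin{equation}\label{lin}
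A_k(v,t)\le C_kA_k(v,0)+C_k\int_0^t\big((1+\|\p h\|_{L^\infty})A_k(v,s)+F_k(v,s)\big)\,ds .
\end{equation}

Let $u^{(0)}$ be a Borel sum of $\sum\psi_jt^j/j!$; it is Neumann. Define $u^{(n+1)}$ as the Neumann solution of
\[
\Box_hu^{(n+1)}=\mathcal S(\p u^{(n)}),\qquad h=-\mathcal Q(\p u^{(n)}),
\]
with data $(u_0,u_1)$. All iterates have the same Taylor series at $t=0$, so these linear problems are compatible. Write $a_k^n=A_k(u^{(n)},t)$. The Leibniz rule and $H^2\subset L^\infty$ give
\begin{align*}
F_5(u^{(n+1)})&\le C(a_5^n)(1+a_5^{n+1}),\\
F_k(u^{(n+1)})&\le C_k(a_{k-1}^n,a_{k-1}^{n+1})(1+a_k^n+a_k^{n+1})\qquad(k\ge6).
\end{align*}
By \eqref{lin} there is $T>0$ such that on $[0,T]$ the $a_5^n$ are uniformly bounded and $|\p u^{(n)}|\le2\delta_0$. By induction on $k$ and Gronwall's inequality, each $a_k^n$ is bounded uniformly in $n$ on the same interval. Lemma \ref{en} shows that the iterates converge in the energy norm, and hence in $C^\infty$.

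The same estimates show that a bound on $A_5$ implies bounds on all $A_k$. The solution is then smooth up to time $T$, has compatible data there, and can be continued. For the last statement, the difference $v$ of the two solutions is Neumann and satisfies $|\Box_hv|\le C|\p v|$ on the cone, with $h$ taken from the first solution. Integrating the identity of Lemma \ref{en} over the cone gives $v=0$.
\end{proof}

\section{Blowup and proof of Theorem \ref{T2}}\label{S7}

We first convert the growth of the resolvent into quasimodes with a common bounded support.

\begin{lem}\label{QM}
Suppose that $(\mathrm P_m)$ fails for every $m$. Then there are $\la_n\to\infty$, positive numbers $\kappa_n=O(\la_n^{-\infty})$, and real functions $\phi_n\in\bigcap_kD(P^k)$ supported in $\{r\le16\}$, such that
\[
\|\phi_n\|=1,\qquad\|P^k\phi_n\|\le C_k\la_n^{2k},\qquad\|(P-\la_n^2)\phi_n\|_{H^1}\le\kappa_n .
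\]
\end{lem}

\begin{proof}
There are $\la=\la_n\to\infty$ and $f\in L^2(\mo_3)$ such that $\|f\|\le\la^{-n}$ and $g=R(\la)f$ has norm $1$ in $L^2(\mo_3)$. By \eqref{r4}, $\|Bg\|\ls\la$. Then \eqref{r1} and the kernel of $R_0$ give $|g|\ls\la$ for $r\ge2$.

Regard $y=rg$ as a function of $r>3$ with values in $L^2(\mathbb S^2)$, whose norm we denote by $|\cdot|$. With $\Lambda=-\Delta_{\mathbb S^2}$,
\[
y''=(r^{-2}\Lambda-\la^2)y .
\]
As $r\to\infty$, we have $e^{-i\la r}(y,y')\to(y_\infty,i\la y_\infty)$. Green's formula gives
\[
\la|y_\infty|^2=-\operatorname{Im}\int f\bar g\,dx\le\la^{-n}.
\]
Split $y=y_-+y_+$ according to whether $\Lambda\le98\la^2$ or $\Lambda>98\la^2$.

The function $|y_-'|^2+\la^2|y_-|^2-r^{-2}(\Lambda y_-,y_-)$ has derivative $2r^{-3}(\Lambda y_-,y_-)\ge0$. Its limit at infinity is at most $2\la^2|y_\infty|^2$. Hence
\begin{equation}\label{q1}
|y_-'|^2+\tfrac12\la^2|y_-|^2\le2\la^{1-n}\qquad(r\ge14).
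\end{equation}
On $(3,7)$ the function $z=|y_+|^2$ satisfies $z''\ge2|y_+'|^2+\la^2z$, and $z\ls\la^2$ at the endpoints. By the maximum principle, $z\ls\la^2e^{-\la}$ on $[4,6]$. Integrating the differential inequality against a cutoff function, we get
\begin{equation}\label{q2}
\int_{9/2}^{11/2}(|y_+|^2+|y_+'|^2)\,dr\ls\la^2e^{-\la}.
\end{equation}
Leave $g$ unchanged for $r\le\frac92$, cut off $y_+$ in $[\frac92,\frac{11}2]$, and cut off $y_-$ in $[14,15]$. By \eqref{q1} and \eqref{q2}, the resulting function $\tilde\phi\in D(P)$ satisfies $\|\tilde\phi\|\ge1$ and $\|(P-\la^2)\tilde\phi\|=O(\la^{-\infty})$. Passing to the real or imaginary part and normalizing, we may assume that $\tilde\phi$ is real and $\|\tilde\phi\|=1$.

Finally, take a real $\eta\in C_0^\infty(-1,1)$ with integral $1$, and put
\[
\mathfrak m(s)=2\int\eta(t)\cos(\la t)\cos(st)\,dt .
\]
For $s\ge0$ we have $s^k|\mathfrak m(s)|\le C_k\la^k$ and $|\mathfrak m(s)-\mathfrak m(\la)|\ls|s^2-\la^2|$. Moreover $\mathfrak m(\la)\to1$. By the finite speed of propagation, $\mathfrak m(\sqrt P)\tilde\phi$ is supported in $\{r\le16\}$. By the spectral theorem, its normalization has all the other required properties.
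\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We drop the index $n$.

{\bf Step 1. Resonant growth.}
Let $g=(P-\la^2)\phi$, $y=\phi\cos\la t$ and $v=\cos(t\sqrt P)\phi$. Then $\Box y=g\cos\la t$, and $v-y$ has zero data. Duhamel's formula gives
\begin{equation}\label{vy}
\|\p(v-y)\|+\|\nabla\p_0(v-y)\|\ls|t|\kappa .
\end{equation}
Also $\|\nabla\p_0v\|+\|\nabla\p_0y\|\ls\la^2$. By the $L^6$ bound in \eqref{HS},
\[
\|(\p_0v)^3\|\ls\la^6,\qquad\|(\p_0v)^3-(\p_0y)^3\|\ls\la^4|t|\kappa .
\]
Let $w$ be the Neumann solution of $\Box w=\varrho(t+1)(\p_0v)^3$ that vanishes for $t\le-1$. It is smooth, and $\|\p w(t)\|\ls\la^6(2+t)$. The quantity $J(t)=\int_\mo(\p_0w\,\p_0y+\nabla w\cdot\nabla y)\,dx$ satisfies
\[
J'=\int_\mo(\p_0y\,\Box w+\p_0w\,\Box y)\,dx=\varrho(t+1)\la^4\sin^4(\la t)\int_\mo\phi^4dx+O\big(\la^6(2+t)\kappa\big).
\]
Since $\phi$ has norm $1$ and support in $\{r\le16\}$, we have $\int\phi^4\ge c>0$. Thus $J(t)\ge c'\la^4t-C\la^6t^2\kappa$ for $t\ge1$. On the other hand, $|J|\ls\la\|\p w\|_{L^2(\mo_{16})}$. Put $T=\kappa^{-1/2}$. For large $n$ we conclude that
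\begin{equation}\label{big}
\|\p w(t)\|_{L^2(\mo_{16})}\gtrsim\kappa^{-1/2}\qquad(T\le t\le T+1).
\end{equation}

{\bf Step 2. The data.}
Put $u^1=\kappa^{1/12}v$ and $u^2=\kappa^{1/4}w$. On $[-1,0]$, each derivative of $v$ and $w$ is bounded by a power of $\la$, by \eqref{lin} with $h=0$. So $u^1$ and $u^2$ tend to $0$ in $C^\infty$ there. Solve the third equation of \eqref{sys} with the Neumann condition and with $u^3=0$ for $t\le-1$. By the iteration of Sect.~\ref{S6} with $h=0$, for large $n$ the solution exists on $[-1,0]$ and tends to $0$ in $C^\infty$.

The triple $(u^1,u^2,u^3)$ solves \eqref{sys} on $[-\frac12,0]$. Its data at $t=0$ are therefore compatible. They are supported in $\{r\le20\}$ and tend to $0$ in $C^\infty$. Furthermore $\|\p y(t)\|\gtrsim\la$, so \eqref{vy} gives
\[
T\sup_x|\p u^1(T,x)|\gtrsim\kappa^{-5/12}\to\infty .
\]
This proves the last assertion of the theorem.

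{\bf Step 3. A universal bound.}
Suppose that these data give a global smooth solution. By linear uniqueness, its first two components are the functions $u^1,u^2$ above. Let $\zeta\ge0$ be the time translate by $T$ of a fixed function in $C_0^\infty(\R^{1+3})$ that equals $1$ on $[0,1]\times\{r\le16\}$. Multiply the third equation by $\zeta^4$ and integrate by parts, using $\p_\nu u^3=0$. Young's inequality gives
\[
\iint(|\p u^2|^4+|\p u^3|^4)\zeta^4\le4\iint|\p u^3||\p\zeta|\zeta^3\le\iint|\p u^3|^4\zeta^4+C,
\]
with $C$ independent of $n$. Hence $\int_T^{T+1}\!\int_{\mo_{16}}|\p u^2|^4\le C$. But by \eqref{big}, $\|\p u^2(t)\|_{L^2(\mo_{16})}\gtrsim\kappa^{-1/4}$ on $[T,T+1]$. This is a contradiction for large $n$.
\end{proof}

\section{Local nonexistence and proof of Theorem \ref{T3}}\label{S8}

After a rigid motion and a scaling, we may assume that $\mo$ coincides with $\{x_1^2+x_2^2<1\}$ in a bounded neighborhood $\mathcal U$ of $(1,0,0)$. Consider
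\begin{equation}\label{bad}
\Box u=2q(\p_0u)\,\p_1\p_3u .
\end{equation}
Here $q$ is smooth, vanishes to infinite order at $0$, and equals a constant $q_n\in(0,\frac12)$ near $2^{-n}$ for each $n\ge1$. There is no quadratic term, so \eqref{null} holds. Condition \eqref{AC} fails at $(1,0,0)$.

Let $\mathcal D$ be the Fr\'echet space of smooth functions on $\overline\mo$ that are supported in a fixed compact neighborhood of $(1,0,0)$ inside $\mathcal U$ and vanish to infinite order on $\p\mo$.

\begin{lem}\label{ill}
For each $b\in(0,\frac12)$ there is a real $w_1\in\mathcal D$ such that the problem
\[
\Box w=2b\,\p_1\p_3w,\qquad\p_\nu w=0,\qquad(w,\p_0w)(0)=(0,w_1)
\]
has no $C^2$ solution on $[0,T]\times(\overline\mo\cap\mathcal U)$ for any $T>0$.
\end{lem}

\begin{proof}
{\bf Step 1. Duality.}
Use the coordinates $x_1+ix_2=se^{i\theta}$ and $z=(x_3-bx_1)/\sqrt{1-b^2}$. Put $\beta=b/\sqrt{1-b^2}$. The problem becomes
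\[
\Box w=0\quad(s<1),\qquad\p_sw=\beta\cos\theta\,\p_zw\quad(s=1),
\]
where $\Box$ is now the flat operator in $(t,x_1,x_2,z)$. Let $W$ be smooth and supported near $(s,\theta,z)=(1,0,0)$, and put $\mathcal BW=(\p_s+\beta\cos\theta\,\p_z)W$. Green's formula gives
\begin{equation}\label{green}
\int W(0)w_1=\int_0^T\!\!\int w\,\Box W+\int_0^T\!\!\int_{s=1}w\,\mathcal BW+\int(W\p_0w-w\p_0W)(T).
\end{equation}

{\bf Step 2. A rapidly damped solution of the adjoint problem.}
For $\gamma\ge0$ and small $|\theta|$, consider $H=-\p_\rho^2+2\rho$ on $L^2(0,\infty)$, with the boundary condition $e'(0)=i\gamma\cos\theta\,e(0)$. This is an analytic family of operators with compact resolvent. At $\gamma=0$ it is self-adjoint, and its lowest eigenvalue is simple. Fix $\gamma>0$ small. Then $H$ has an algebraically simple eigenvalue $\mu(\theta)$ with a rapidly decreasing eigenfunction $e(\theta,\rho)$. Both are smooth in $\theta$, and we can normalize $\int e^2d\rho=1$. We have $e(\theta,0)\neq0$, since otherwise $e'$ would vanish there too. Multiplying by $\bar e$, we find
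\[
\operatorname{Im}\mu\int|e|^2d\rho=\gamma\cos\theta\,|e(\theta,0)|^2>0 .
\]
Put $\xi=\gamma/\beta$. Define $\psi(t,\theta)$ by
\[
2i(\p_0+\p_\theta)\psi=-\mu-\xi^2,\qquad\psi(0,\theta)=0 .
\]
Then $\operatorname{Re}\psi\le-ct$ for small $t\ge0$, with $c>0$. For a small parameter $\hbar>0$, set $\rho=(1-s)/\hbar^2$ and
\[
W=\exp\Big(\frac{i(t-\theta)}{\hbar^3}+\frac{i\xi z}{\hbar^2}+\frac\psi\hbar\Big)A(t,\theta,z,\rho;\hbar).
\]
Write $\Box=\p_0^2-\p_s^2-s^{-1}\p_s-s^{-2}\p_\theta^2-\p_z^2$ and use $s^{-2}=1+2\hbar^2\rho+\cdots$. Conjugation by the exponential turns $\hbar^4\Box$ and $\hbar^2\mathcal B$ into
\[
H-\mu+2i\hbar(\p_0+\p_\theta)+\sum_{k\ge2}\hbar^kP_k\qquad\text{and}\qquad-\p_\rho+i\gamma\cos\theta+\hbar^2\beta\cos\theta\,\p_z .
\]
The $P_k$ are differential operators whose coefficients are smooth in $(t,\theta)$ and polynomial in $\rho$. For $A\sim\sum_{j\ge0}\hbar^jA_j$, with $A_j=0$ for $j<0$, we must solve
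\begin{equation}\label{rec}
\begin{aligned}
(H-\mu)A_j&=-2i(\p_0+\p_\theta)A_{j-1}-\sum_{k\ge2}P_kA_{j-k},\\
(\p_\rho-i\gamma\cos\theta)A_j&=\beta\cos\theta\,\p_zA_{j-2}\qquad\text{at }\rho=0 .
\end{aligned}
\end{equation}
Consider the problem $(H-\mu)A=f$, $(\p_\rho-i\gamma\cos\theta)A|_{\rho=0}=g$, with $f$ rapidly decreasing. By the Fredholm alternative it has a rapidly decreasing solution if and only if $\int fe\,d\rho=g\,e(\theta,0)$. The solution is unique up to multiples of $e$.

Write $A_j=a_j(t,\theta,z)e+\tilde A_j$ with $\int\tilde A_je\,d\rho=0$. Equation \eqref{rec} determines $\tilde A_j$. Since $\int e\,\p_\theta e\,d\rho=0$, the solvability condition at order $j+1$ reads $(\p_0+\p_\theta)a_j=f_j$. Here $f_0=0$, and $f_j$ depends only on $\tilde A_j$ and $A_0,\dots,A_{j-1}$. Take $a_0=\eta(\theta-t,z)$, where $\eta\not\equiv0$ is smooth and supported near the origin, and take $a_j=0$ at $t=0$ for $j\ge1$. This determines all the $A_j$, and they are supported where $(\theta-t,z)\in\operatorname{supp}\eta$.

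Let $A$ be a Borel sum of the series, multiplied by a cutoff in $s$ that equals $1$ near $s=1$. On a short fixed interval $[0,t_0]$, the function $W=W_\hbar$ is supported in a small neighborhood of $(1,0,0)$. Since $\operatorname{Re}\psi\le-ct$, it satisfies
\begin{gather*}
\epsilon(\hbar):=e^{-1/\sqrt\hbar}+\sup|\Box W_\hbar|+\sup_{s=1}|\mathcal BW_\hbar|=O(\hbar^\infty),\\
|W_\hbar|+|\p_0W_\hbar|\ls\hbar^{-3}e^{-ct/\hbar}.
\end{gather*}

{\bf Step 3. Choice of $w_1$.}
Consider the functionals $\ell_\hbar(w_1)=\epsilon(\hbar)^{-1}\int W_\hbar(0)w_1$ on $\mathcal D$. If the problem has a $C^2$ solution on some $[0,T]$, we may assume $T\le t_0$. Then \eqref{green} shows that $\ell_\hbar(w_1)$ stays bounded as $\hbar\to0$.

Now take $0\le\zeta\in C_0^\infty(1,2)$, $\zeta\not\equiv0$. The function $\zeta(\rho)\overline{W_\hbar(0)}$ belongs to $\mathcal D$. Its $C^k$ norm is $O(\hbar^{-3k})$, while $\ell_\hbar$ takes on it a value $\gtrsim\hbar^2/\epsilon(\hbar)$. So the sequence $\ell_{1/j}$ is not equicontinuous. By the Banach--Steinhaus theorem it is unbounded at some $w_1\in\mathcal D$, and hence at its real or imaginary part.
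\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $w_{1,n}$ be given by Lemma \ref{ill} with $b=q_n$. Let $\chi_0\in C_0^\infty(\R^3)$ equal $1$ near $\mk\cup\overline{\mathcal U}$. Take the data
\[
u_0=0,\qquad u_1=2^{-n}\chi_0+c_nw_{1,n}.
\]
Choose $c_n>0$ so small that these data tend to $0$ in $C^\infty$, and that $u_1(\mathcal U\cap\overline\mo)$ lies in a compact subset of the interior of $\{q=q_n\}$. On $\p\mo$ the data agree to infinite order with those of the Neumann solution $2^{-n}t$, so they are compatible.

If \eqref{bad} had a $C^2$ Neumann solution $u$ with these data, then $q(\p_0u)=q_n$ on $\mathcal U$ for a short time. The function $w=(u-2^{-n}t)/c_n$ would contradict Lemma \ref{ill}.
\end{proof}

\section{Global stability of 3-D Chaplygin gases in exterior domains}\label{S9}

Consider the isentropic Euler equations
\begin{equation}\label{Eu}
\p_t\rho+\operatorname{div}(\rho v)=0,\qquad\p_tv+v\cdot\nabla v+\rho^{-1}\nabla p=0,\qquad v\cdot\nu|_{\p\mo}=0,
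\end{equation}
for the Chaplygin law $p=p_0-\bar\rho^2/\rho$. The sound speed at the rest state $\bar\rho$ is then $1$. For a potential flow $v=\nabla\varphi$, Bernoulli's law reads $\bar\rho^2/\rho^2=1+2\p_t\varphi+|\nabla\varphi|^2$. As in \cite[Sect.~7]{LY}, \eqref{Eu} reduces to the Neumann problem for
\begin{equation}\label{Ch}
\Box\varphi=-2\nabla\varphi\cdot\nabla\p_t\varphi-\p_i\varphi\,\p_j\varphi\,\p^2_{ij}\varphi+(2\p_t\varphi+|\nabla\varphi|^2)\Delta\varphi .
\end{equation}
The quadratic symbol is $-2\omega_0|\omega'|^2+2\omega_0|\omega'|^2=0$, where $\omega'=(\omega_1,\omega_2,\omega_3)$. So \eqref{null} holds. Each term of $\mathcal Q^{\al\beta}(\p\varphi)\nu_\al\p_\beta w$ contains $\p_\nu\varphi$ or $\p_\nu w$ as a factor, so \eqref{AC} holds for every obstacle. Theorem \ref{T1} therefore gives the following result.

\begin{thm}
Let $\mk$ satisfy $(\mathrm P_m)$, and let $a,N$ be as in Theorem \ref{T1}. Let the initial density and velocity be $\rho^0$ and $\nabla\varphi_0$, and put $\varphi_1=\frac12\big(\bar\rho^2/(\rho^0)^2-1-|\nabla\varphi_0|^2\big)$. If $(\varphi_0,\varphi_1)$ is compatible for \eqref{Ch} and $\ve=\|(\varphi_0,\varphi_1)\|_{N,a}$ is small, then \eqref{Eu} has a global smooth solution, and
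\[
|\rho-\bar\rho|+|v|\ls\ve\w{t+|x|}^{-1}\w{t-|x|}^{-a}.
\]
\end{thm}

\end{document}
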